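# Optimal strong approximation of underdamped Langevin dynamics: order 7/2, and the true order of the shifted ODE method

Claude

*Autonomous unpublished manuscript*

**Abstract.** Foster, Lyons and Oberhauser proved that the shifted ODE method approximates the underdamped Langevin diffusion, uniformly in time, with $L^2$ error $O(\sqrt d\,h^{3/2})$, $O(dh^{5/2})$ or $O(d^{3/2}h^3)$ when the potential has one, two or three Lipschitz derivatives. We improve all three bounds. The error is $O(\sqrt d\,h^2)$ with one Lipschitz derivative and $O(dh^3)$ with two, and both orders are sharp. We then construct an explicit method with five gradient evaluations per step and error $O(d^{k/2}h^{k+1/2})$ under $k\le3$ Lipschitz derivatives. It has strong order $7/2$, where the best previous order was $3$. We prove that it is minimax optimal jointly in the dimension and the number of gradient queries. Finally, we show that no method based on linear measurements of the Brownian path, even adaptive ones, has order above $7/2$.

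## 1. Introduction

### 1.1 Setting

Let $z_t=(x_t,v_t)\in\mathbb R^{2d}$ solve

$$dx_t=v_t\,dt,\qquad dv_t=-\gamma v_t\,dt-F(x_t)\,dt+\sigma\,dW_t,\qquad F=\nabla f,\tag{1}$$

where $\gamma,\sigma>0$. The equation of [1] is obtained by replacing $f$ with $uf$ and taking $\sigma=\sqrt{2\gamma u}$.

Fix $0<m<M$ and $M_2,M_3,\ldots>0$. Let $\mathcal F_k$ be the class of $f\in C^{\max(2,k)}(\mathbb R^d)$ such that:

- $F(0)=0$ (a choice of origin) and $mI\preceq\nabla^2f\preceq MI$;
- $\nabla^jf$ is $M_j$-Lipschitz in operator norm for $2\le j\le k$.

As in [1], fix $\lambda\in[0,\gamma/2)$ and put

$$|z|_*^2=|\lambda x+v|^2+|(\gamma-\lambda)x+v|^2,\qquad 
\alpha=\frac{\min\{(\gamma-\lambda)^2-M,\ m-\lambda^2\}}{\gamma-2\lambda}.$$

The formula in [1] is printed with a maximum, but its proof gives the minimum. We work in the contractive regime $\alpha>0$, which holds with $\lambda=0$ whenever $\gamma^2>M$. The norm $|\cdot|_*$ is equivalent to the Euclidean norm, uniformly in $d$.

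Write $\|Y\|_p=(\mathbb E|Y|^p)^{1/p}$, $\|Y\|_*=(\mathbb E|Y|_*^2)^{1/2}$ and $t_n=nh$. Initial values are independent of $W$ and of any auxiliary randomness. We assume $\|z_0\|_6\le\Lambda\sqrt d$. This covers $z_0=0$ and, by Lemma 6, the stationary start used in [1].

Unless stated otherwise, constants $c,C,h_0>0$ and those in $O(\cdot)$ depend only on the fixed parameters above, on $k$, and on the horizon $T$ when there is one. They do not depend on $d,h,n,N$ or the particular $f$.

### 1.2 Previous results

We study the *strong error*, the $L^2$ distance to the solution driven by the same Brownian motion. This is the quantity bounded in the main theorem of [1]. The table compares the best bounds known to us with those proved here.

| Class | Shifted ODE [1] | Shifted ODE, here | Explicit gradient methods, previously | Explicit method, here |
|---|---|---|---|---|
| $\mathcal F_1$ | $\sqrt d\,h^{3/2}$ | $\sqrt d\,h^{2}$ | $\sqrt d\,h^{3/2}$ [3] | $\sqrt d\,h^{3/2}$ |
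| $\mathcal F_2$ | $d\,h^{5/2}$ | $d\,h^{3}$ | $d\,h^{2}$ [2] | $d\,h^{5/2}$ |
| $\mathcal F_3$ | $d^{3/2}h^{3}$ | $d\,h^{3}$ | $d^{3/2}h^{3}$ [2] | $d^{3/2}h^{7/2}$ |

The shifted ODE method requires an exact ODE solve in every step. Scott, O'Kane, Jelinčič and Foster [2] obtained third order with an explicit discretization of it, QUICSORT.

Cao, Lu and Wang [4] proved that the randomized midpoint method of Shen and Lee [3] is optimal on $\mathcal F_1$ in their query model. Bou-Rabee and Kleppe [5] proved order $5/2$, and proposed a scheme of order $7/2$, for Hamiltonian flows. Their Langevin estimate is relative to an exact splitting scheme, not to the diffusion.

Approximating only a *law* is a different problem, with faster algorithms [6–8]. By Theorem 3 below, those rates cannot be attained for the strong error. We claim no new record for sampling.

### 1.3 New results

On $[0,h]$, the shifted ODE method solves (1) with $W$ replaced by the path

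$$\omega_0=0,\qquad \omega_s=H+6K+(W_h-12K)\,s/h\quad(0<s<h),\qquad\omega_h=W_h.$$

Here $H=h^{-1}\int_0^h(W_s-\frac shW_h)\,ds$ and $K=h^{-2}\int_0^h(\frac h2-s)(W_s-\frac shW_h)\,ds$. The Gaussian vectors $W_h,H,K$ are independent [1]. Later steps use the Brownian increments on $[t_n,t_{n+1}]$. Call the iterates $\bar z_n=(\bar x_n,\bar v_n)$.

**Theorem 1 (shifted ODE).** For $0<h\le1$ and all $n\ge0$,

$$\|\bar z_n-z_{t_n}\|_*\le e^{-\alpha t_n}\|\bar z_0-z_0\|_*+
\begin{cases}C\sqrt d\,h^2,&f\in\mathcal F_1,\\ C\,d\,h^3,&f\in\mathcal F_2.\end{cases}$$

Since $|x|\le\sqrt2\,|z|_*/(\gamma-2\lambda)$, this improves each estimate in the main theorem of [1], with the same prefactor on the initial error. In particular, third order holds with one derivative fewer, with $d$ in place of $d^{3/2}$, and with rate $\alpha$ in place of $\alpha/2$.

**Theorem 2 (order 7/2).** The method (5) below uses five gradient evaluations and five Gaussian vectors per step. For $k\in\{1,2,3\}$, $f\in\mathcal F_k$, $h\le h_0$ and all $n\ge0$, its iterates satisfy

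$$\|\tilde z_n-z_{t_n}\|_*\le e^{-\alpha t_n/2}\|\tilde z_0-z_0\|_*+C\,d^{k/2}h^{k+1/2}.$$

The method does not depend on $k$. On $\mathcal F_2$, error $\varepsilon$ costs $O(d^{2/5}\varepsilon^{-2/5})$ gradients per unit time, the complexity that [1] conjectured to be attainable by randomization. On $\mathcal F_3$ it costs $O(d^{3/7}\varepsilon^{-2/7})$, compared with $O(d^{1/2}\varepsilon^{-1/3})$ in [1, 2].

For the lower bounds, fix $T>0$ and take $z_0=0$. Consider algorithms that see the *entire* Brownian path and a random seed, make at most $N$ adaptive queries to $\nabla f$, and output $\hat x$. Let $\mathrm{err}_k(N,d)$ be the infimum, over such algorithms, of $\sup_{f\in\mathcal F_k}\|\hat x-x_T\|_2$.

**Theorem 3 (minimax error).** For $k\in\{1,2,3\}$ and all $N,d\ge1$,

$$\mathrm{err}_k(N,d)\asymp\min\{d^{1/2}N^{-3/2},\ d^{k/2}N^{-k-1/2}\}.$$

The lower bound holds for every $k\ge1$.

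The rate for $k=1$ is that of [3, 4]. The cases $k\ge2$ are new.

**Theorem 4 (order barrier).** Let $d=1$, and let $f\in\mathcal F_2$ be smooth with $f'''>0$. Consider any randomized algorithm that knows $f$ and observes $N$ adaptively chosen continuous linear functionals of $W\in C[0,T]$. Its output satisfies $\|\hat x-x_T\|_2\ge c_fN^{-7/2}$, where $c_f>0$ does not depend on $N$ or the algorithm.

For small $\eta>0$, the analytic potential with $f''=(m+M)/2+\eta\tanh$ and $f'(0)=0$ lies in any given $\mathcal F_k$. So when both gradients and linear measurements of $W$ are counted, **the optimal strong order on $\mathcal F_k$ is $\min(k,3)+\frac12$ for every $k\ge1$.**

**Proposition 5 (sharpness of Theorem 1).** Let $z_0=0$, $T/h\in\mathbb N$ and $h\le h_0$. Consider estimators of $x_T$ that know $f$ and see only the triples $(W_h,H,K)$ of the successive steps.

- (a) For a quadratic $f\in\mathcal F_1$, every such estimator has error at least $c\sqrt d\,h^3$.
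- (b) For some $f\in\mathcal F_1$ depending on $h$, every such estimator has error at least $c\sqrt d\,h^2$.

This applies to the shifted ODE method and to SORT, SOFA and QUICSORT [1, 2]. We do not track the condition number, and we do not know whether the factor $d$ in $dh^3$ is sharp.

## 2. Preliminaries

Throughout, $h\le1$. Put $\psi(s)=(1-e^{-\gamma s})/\gamma$ and

$$G_s=\sigma\int_0^se^{-\gamma(s-r)}W_r\,dr,\qquad 
\kappa(s)y=\big(\psi(h-s)y,\ e^{-\gamma(h-s)}y\big),$$

$$\Xi(z)=\big(x+\psi(h)v+G_h,\ e^{-\gamma h}v+\sigma W_h-\gamma G_h\big).$$

By variation of constants, the solution started at $z=(x,v)$ satisfies

$$x_s=x+\psi(s)v+G_s-\int_0^s\psi(s-r)F(x_r)\,dr,\qquad 
z_h=\Xi(z)-\int_0^h\kappa(s)F(x_s)\,ds.\tag{2}$$

For a deterministic starting point $z$ we write

$$R=\sqrt d+|z|,\qquad\rho=Rh,\qquad J=\nabla^2f(x).$$

We often use $h\le\min(1,\rho)$. For $s\le h$, the vector $G_s$ is a centred isotropic Gaussian with coordinate variance $O(h^3)$. Gronwall's inequality in (2) gives $\|x_s\|_4\le CR$. Hence

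$$\|G_s\|_6\le C\sqrt d\,h^{3/2},\qquad\|x_s-x-sv-G_s\|_4\le C\rho h,\qquad\|x_s-x\|_4\le C\rho.\tag{3}$$

Call a symmetric matrix $Q$ *admissible* if $mI\preceq Q\preceq MI$, and set $L_Q(x,v)=(v,-\gamma v-Qx)$. Averaging the Hessian along a segment shows that $F(y)-F(y')=Q(y-y')$ for some admissible $Q$. The first part of the next lemma is the computation of Dalalyan and Riou-Durand [9].

**Lemma 6.** For admissible $Q$, $\langle z,L_Qz\rangle_*\le-\alpha|z|_*^2$. Moreover,
$$\mathbb E|z_t|_*^6\le e^{-\alpha t}\,\mathbb E|z_0|_*^6+Cd^3.$$

*Proof.* With $p=\lambda x+v$ and $q=(\gamma-\lambda)x+v$, direct expansion gives

$$(\gamma-2\lambda)\langle z,L_Qz\rangle_*=\langle p,(Q-(\gamma-\lambda)^2)p\rangle-\langle q,(Q-\lambda^2)q\rangle.$$

This proves the first claim. Since $F(0)=0$, the drift of (1) at $z$ is $L_Qz$ for an admissible $Q$. The generator applied to $|z|_*^6$ is therefore at most
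$$-6\alpha|z|_*^6+Cd|z|_*^4\le-\alpha|z|_*^6+Cd^3.$$
Itô's formula gives the second claim. ∎

Thus $\sup_t\|z_t\|_6\le C\sqrt d$. Letting $t\to\infty$ shows that the stationary law, which has all moments, satisfies the same bound.

The next lemma is a variant of Milstein's mean-square convergence theorem [10]. It allows cancellation between the conditional means of different steps. Let $\Psi_n$ be the random map for step $n$, built from the randomness of that step. Let $\mathbb E_n$ denote conditioning on everything before that step, and put $\mathcal E_n=\Psi_n(z_{t_n})-z_{t_{n+1}}$.

**Lemma 7.** Suppose that, for some $\alpha'>0$, almost surely and for all $z,z'$,

$$|\Psi_n(z)-\Psi_n(z')|_*\le e^{-\alpha'h}|z-z'|_*,\qquad
|\Psi_n(z)-\Psi_n(z')-(z-z')|\le Ch|z-z'|.\tag{4}$$

Suppose also that $\|\mathcal E_n\|_2\le\delta h^{1/2}$ for all $n$, and that $\|\sum_{n=p}^{q-1}\mathbb E_n\mathcal E_n\|_2\le\delta$ whenever $0\le t_q-t_p\le2$. Then the iterates $\tilde z_{n+1}=\Psi_n(\tilde z_n)$ satisfy

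$$\|\tilde z_n-z_{t_n}\|_*\le e^{-\alpha't_n}\|\tilde z_0-z_0\|_*+C\delta,$$

with $C$ depending also on $\alpha'$.

*Proof.* Fix $p$ and let $S_n=\sum_{i=p}^{n-1}\mathcal E_i$. The martingale differences $\mathcal E_i-\mathbb E_i\mathcal E_i$ are orthogonal, so $\|S_n\|_2\le3\delta$ for $t_n-t_p\le2$. Put $u_n=\tilde z_n-z_{t_n}-S_n$. Then

$$u_{n+1}=\big[\Psi_n(\tilde z_n)-\Psi_n(z_{t_n}+S_n)\big]+\big[\Psi_n(z_{t_n}+S_n)-\Psi_n(z_{t_n})-S_n\big].$$

By (4), $|u_{n+1}|_*\le e^{-\alpha'h}|u_n|_*+Ch|S_n|$. For $t_q-t_p\le2$ it follows that

$$\|\tilde z_q-z_{t_q}\|_*\le e^{-\alpha'(t_q-t_p)}\|\tilde z_p-z_{t_p}\|_*+C\delta.$$

Iterate over blocks of $\lceil1/h\rceil$ steps and sum the geometric series. ∎

## 3. The explicit method: proof of Theorem 2

### 3.1 Definition

We approximate the last integral in (2) using four random points. The times form a stochastic quadrature rule in the sense of Haber [11]. The noise assigned to them reproduces two moments of the path $G$ exactly, in the spirit of [1], and also reproduces its mean variance.

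Write $\operatorname{av}_i$ for $\frac14\sum_{i=1}^4$, and let $\ell(s)=\sqrt3\,(2s/h-1)$. The functions $1,\ell$ are orthonormal in $L^2([0,h],ds/h)$. Define

$$A_0=\frac1h\int_0^hG_s\,ds,\qquad A_1=\frac1h\int_0^h\ell(s)G_s\,ds,$$

$$\tau^2=\frac1d\Big(\frac1h\int_0^h\mathbb E|G_s|^2ds-\mathbb E|A_0|^2-\mathbb E|A_1|^2\Big).$$

By Bessel's inequality, $0\le\tau^2\le Ch^3$. One step from $z=(x,v)$ is as follows.

1. Independently of $W$, draw $a$ uniformly from the two-dimensional sphere $\{a\in\mathbb R^4:\operatorname{av}_ia_i=0,\ \operatorname{av}_ia_i^2=1\}$. Let $b=b(a)$ be a measurably chosen point of this sphere orthogonal to $a$.
2. Draw an independent $Z\sim\mathcal N(0,I_d)$, and set
$$s_i=\ell^{-1}(a_i),\qquad\hat G_i=A_0+a_iA_1+\tau b_iZ.$$
3. Set $g=F(x+hv/4)$ and $q_s=x+\psi(s)v-g\int_0^s\psi(r)\,dr$.
4. Output
$$\Psi(z)=\Xi(z)-h\operatorname{av}_i\,\kappa(s_i)F(q_{s_i}+\hat G_i).\tag{5}$$

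The Brownian path enters only through the four linear functionals $W_h,G_h,A_0,A_1$. Their joint law is determined by one $4\times4$ covariance matrix.

For a function $\Phi(s,w)$, define the quadrature error

$$\mathcal Q\Phi=\frac1h\int_0^h\Phi(s,G_s)\,ds-\operatorname{av}_i\Phi(s_i,\hat G_i).$$

**Lemma 8.** Each $s_i$ is uniform on $[0,h]$, and $\|\hat G_i\|_6\le C\sqrt d\,h^{3/2}$. Furthermore:

- (a) $\mathcal Q\Phi=0$ if $\Phi=P_0(s)+P_1(s)w$, where $P_0,P_1$ are polynomials of degrees at most $2$ and $1$.
- (b) $\mathbb E\mathcal Q\Phi=0$ if $\Phi=\phi_0(s)+\phi_1(s)w+\phi_2[w,w]$, where $\phi_0,\phi_1$ are deterministic and continuous, and $\phi_2$ is a constant bilinear map.

*Proof.* The sphere has radius $2$, and the projection of a coordinate vector onto its three-dimensional span has length $\sqrt3/2$. By Archimedes' theorem, $a_i$ is uniform on $[-\sqrt3,\sqrt3]$. The moment bound follows from (3) and $|a_i|,|b_i|\le\sqrt3$.

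The vectors $\mathbf 1,a,b$ are orthonormal for $\operatorname{av}_i$. Hence the rule is exact on $1,\ell,\ell^2$, and
$$\operatorname{av}_i\hat G_i=A_0,\qquad\operatorname{av}_i\ell(s_i)\hat G_i=A_1.$$
This proves (a).

In (b), the term $\phi_0$ is handled by the uniformity of $s_i$. The term $\phi_1$ is handled by $\mathbb EG_s=0$ and $\mathbb E[\hat G_i\mid a]=0$. Finally, orthonormality gives

$$\operatorname{av}_i\hat G_i\otimes\hat G_i=A_0\otimes A_0+A_1\otimes A_1+\tau^2Z\otimes Z.$$

By isotropy and the choice of $\tau$, its expectation is $h^{-1}\int_0^h\mathbb E[G_s\otimes G_s]\,ds$. ∎

### 3.2 Local error

**Lemma 9.** For $f\in\mathcal F_k$ with $k\le3$ and deterministic $z$, the error $\mathcal E=\Psi(z)-z_h$ satisfies

$$\|\mathcal E\|_2\le Ch\rho^k,\qquad|\mathbb E\mathcal E|\le Ch^{3/2}\rho^k.$$

*Proof.* We may assume that $F$ is smooth. Indeed, mollifying $F$ and subtracting its value at $0$ preserves the class and approximates $F$ uniformly.

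Let $\Phi(s,w)=\kappa(s)F(q_s+w)$. By (2) and (5),

$$\mathcal E=h\,\mathcal Q\Phi+\mathcal E',\qquad\mathcal E'=\int_0^h\kappa(s)\big[F(x_s)-F(q_s+G_s)\big]ds.$$

The quantities $F(q_s),q_s',q_s'',q_s'''$ are $O(R)$, and $R\ge1$. The product and chain rules give

$$|\partial_s^k\Phi(s,0)|\le CR^k,\qquad\|\partial_s^jD_w^l\Phi(s,w)\|\le CR^j\quad(l\ge1,\ j+l\le k).\tag{6}$$

Below, $w$ is evaluated at $G_s$ or $\hat G_i$, so $\|w\|_6\le C\rho h^{1/2}$.

*Size of $\mathcal Q\Phi$.* For $k=1$, we have $\Phi(s,w)=\Phi(0,0)+O(\rho+|w|)$. For $k=2,3$, expand first in $w$ and then in $s$, using (6):

$$\Phi(s,w)=P_0(s)+P_1(s)w+O(\rho^k+\rho^{k-1}|w|+|w|^2).$$

Here $\deg P_0\le k-1$ and $\deg P_1\le k-2$. Also $\rho^2h\le\rho^k$ for $k=2,3$. Lemma 8(a) therefore gives $\|\mathcal Q\Phi\|_2\le C\rho^k$ in all three cases.

*Mean of $\mathcal Q\Phi$.* By (6),

$$\Phi(s,w)-\Phi(s,0)=\begin{cases}O(|w|),&k=1,\\ 
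D_w\Phi(s,0)w+O(|w|^2),&k=2,\\ 
D_w\Phi(s,0)w+\tfrac12D_w^2\Phi(0,0)[w,w]+O(\rho|w|^2+|w|^3),&k=3.\end{cases}$$

Lemma 8(b) gives $|\mathbb E\mathcal Q\Phi|\le Ch^{1/2}\rho^k$.

*The term $\mathcal E'$.* Put

$$r_s=x_s-q_s-G_s=-\int_0^s\psi(s-t)\,[F(x_t)-g]\,dt.$$

By (3), $\|r_s\|_4\le C\rho h^2$, so $\|\mathcal E'\|_2\le C\rho h^3$. This is at most $Ch\rho^k$ for $k\le3$, and at most $Ch^2\rho^k$ for $k\le2$.

It remains to bound $\mathbb E\mathcal E'$ when $k=3$. The integrand of $\mathcal E'$ equals
$$\kappa(h)Jr_s+O\big((h+|x_s-x|+|r_s|)\,|r_s|\big),$$
and the remainder has expectation $O(\rho^2h^2)$. Taylor expansion at $x$ and (3) give
$$\mathbb E[F(x_t)-g]=(t-h/4)Jv+O(\rho^2).$$
Since $\psi(s-t)=s-t+O(h^2)$, we obtain

$$\mathbb Er_s=-\Big(\frac{s^3}6-\frac{hs^2}8\Big)Jv+O(\rho^2h^2).$$

The polynomial integrates to zero on $[0,h]$; this is the reason for the point $x+hv/4$. Thus $|\mathbb E\mathcal E'|\le C\rho^2h^3\le Ch^2\rho^3$. ∎

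### 3.3 Global error

Apply (5) with the same randomness to $z$ and $z'$, and let $\Delta=z-z'$. Corresponding evaluation points $q_{s_i}+\hat G_i$ differ by $x-x'+O(h|\Delta|)$. Their gradients therefore differ by $Q_i(x-x')+O(h|\Delta|)$, with $Q_i$ admissible. Since $\kappa(s)y=(0,y)+O(h|y|)$,

$$\Psi(z)-\Psi(z')=\Delta+hL_Q\Delta+O(h^2|\Delta|),\qquad Q=\operatorname{av}_iQ_i.$$

The matrix $Q$ is admissible. By Lemma 6, the squared $*$-norm of this difference is at most $(1-2\alpha h+Ch^2)|\Delta|_*^2$. Hence (4) holds with $\alpha'=\alpha/2$ for $h\le h_0$.

Lemma 9, applied conditionally on $z_{t_n}$, and the sixth-moment bound give

$$\|\mathcal E_n\|_2\le Cd^{k/2}h^{k+1},\qquad\|\mathbb E_n\mathcal E_n\|_2\le Cd^{k/2}h^{k+3/2}.$$

Lemma 7 with $\delta=Cd^{k/2}h^{k+1/2}$ proves Theorem 2. ∎

## 4. The shifted ODE: proof of Theorem 1

The difference $\Delta$ of two solutions driven by the same $\omega$ solves $\dot\Delta=L_{Q_t}\Delta$ with $Q_t$ admissible. So (4) holds with $\alpha'=\alpha$, and it remains to estimate the local errors.

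### 4.1 Decomposition

Fix a deterministic starting point $z$. The shifted ODE satisfies (2) with $G$ replaced by

$$\bar G_s=\sigma\int_0^se^{-\gamma(s-r)}\omega_r\,dr.$$

This is again a centred isotropic Gaussian with coordinate variance $O(h^3)$.

The path $\omega$ has the same single and double time integrals over $[0,h]$ as $W$ [1]. Equivalently, $W-\omega$ is orthogonal to affine functions. Now

$$G_h-\bar G_h=\sigma\int_0^he^{-\gamma(h-r)}(W_r-\omega_r)\,dr,\qquad
\int_0^h(G_s-\bar G_s)\,ds=\sigma\int_0^h\psi(h-r)(W_r-\omega_r)\,dr.\tag{7}$$

Both kernels are affine up to $O(h^2)$. So both vectors in (7) are centred, with $L^2$ norm $O(\sqrt d\,h^{7/2})$.

Let $p_s$ be the position of the noise-free solution started at $z$. Gronwall's inequality gives $\|x_s-p_s\|_2\le C\sqrt d\,h^{3/2}$. Substituting this into (2) gives
$$\|x_s-p_s-G_s\|_2\le C\sqrt d\,h^{7/2}.$$
The same holds for the shifted ODE, with $\bar G$ in place of $G$. The local error is therefore

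$$\mathcal E=\mathcal N+\int_0^h\kappa(s)\big[F(p_s+G_s)-F(p_s+\bar G_s)\big]ds+\mathcal R,\tag{8}$$

where $\mathbb E\mathcal N=0$, $\|\mathcal N\|_2\le C\sqrt d\,h^{7/2}$ and $\|\mathcal R\|_2\le C\sqrt d\,h^{9/2}$. We also have $|p_s-x-sv|\le CRh^2$.

### 4.2 Lipschitz Hessian

For $f\in\mathcal F_2$, the integrand in (8) is

$$\kappa(h)J(G_s-\bar G_s)+O\big((\rho+|G_s|+|\bar G_s|)\,|G_s-\bar G_s|\big).$$

Together with (7), this gives $\|\mathcal E\|_2\le CR^2h^{7/2}$.

Since $p_s$ is deterministic and $G_s$ is centred,
$$|\mathbb EF(p_s+G_s)-F(p_s)|\le\tfrac12M_2\,\mathbb E|G_s|^2\le Cdh^3.$$
The same holds for $\bar G_s$, so $|\mathbb E\mathcal E|\le Cdh^4$. By Lemma 6, Lemma 7 applies with $\delta=Cdh^3$.

### 4.3 Lipschitz gradient

For $f\in\mathcal F_1$, (8) gives $\|\mathcal E\|_2\le C\sqrt d\,h^{5/2}$. Adding the conditional means by the triangle inequality would give only order $3/2$. We show instead that they decorrelate. Related cancellations are used for Wasserstein bounds in [6, 12].

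We need an integration by parts estimate, proved by the coupling method of F.-Y. Wang [13].

**Lemma 10.** For any deterministic starting point, $0<t\le2$, $\varphi\in C_b^1(\mathbb R^{2d})$ and $1\le j\le d$,

$$|\mathbb E\,\partial_{x_j}\varphi(z_t)|\le Ct^{-3/2}\|\varphi(z_t)\|_2.$$

*Proof.* Let $\zeta(s)=3(s/t)^2-2(s/t)^3$ and $z_s^\epsilon=z_s+\epsilon(\zeta(s)e_j,\zeta'(s)e_j)$. Then $z_0^\epsilon=z_0$ and $z_t^\epsilon=(x_t+\epsilon e_j,v_t)$. Also $z^\epsilon$ solves (1) driven by $W+\int_0^\cdot\theta_s\,ds$, where

$$\sigma\theta_s=\epsilon(\zeta''+\gamma\zeta')(s)\,e_j+F(x_s^\epsilon)-F(x_s).$$

The process $\theta$ is adapted, and $|\theta_s|\le C\epsilon t^{-2}$. Let $D=\exp(-\int_0^t\theta\cdot dW-\frac12\int_0^t|\theta|^2ds)$. Girsanov's theorem gives $\mathbb E[D\varphi(z_t^\epsilon)]=\mathbb E\varphi(z_t)$, and $\mathbb E(D-1)^2\le e^{C\epsilon^2/t^3}-1$. Hence

$$|\mathbb E\varphi(z_t^\epsilon)-\mathbb E\varphi(z_t)|\le\|\varphi(z_t^\epsilon)\|_2\,\big(e^{C\epsilon^2/t^3}-1\big)^{1/2}.$$

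Divide by $\epsilon$ and let $\epsilon\downarrow0$. ∎

Define

$$\phi_s(y)=\mathbb EF(y+G_s)-\mathbb EF(y+\bar G_s),\qquad B(x,v)=\int_0^h\kappa(s)\phi_s(x+sv)\,ds.$$

The function $\phi_s$ is $2M$-Lipschitz and bounded by $C\sqrt d\,h^{3/2}$. By (8),

$$\mathbb E\mathcal E=B(z)+O(Rh^3),\qquad\sup_z|B(z)|\le C\sqrt d\,h^{5/2}.\tag{9}$$

Let $\varsigma(s),\bar\varsigma(s)$ be the coordinate variances of $G_s,\bar G_s$. Both are positive for $s>0$; for $\bar G_s$, note that the coefficient of $H$ is $\sigma\psi(s)$. Let $\mathsf P_r$ denote convolution with $\mathcal N(0,rI)$. For a unit vector $e$, the heat equation gives

$$\langle e,\phi_s\rangle=\operatorname{div}U,\qquad U=\frac12\int_{\bar\varsigma(s)}^{\varsigma(s)}\mathsf P_r(\nabla^2f\,e)\,dr.$$

Here $U\in C_b^1$ and $|U|\le Ch^3$. Apply Lemma 10 to each function $U_j(x+sv)$, and then use Cauchy–Schwarz in $j$:

$$|\mathbb E\langle e,\phi_s(x_t+sv_t)\rangle|\le Ct^{-3/2}\sum_{j=1}^d\|U_j(x_t+sv_t)\|_2\le C\sqrt d\,h^3t^{-3/2}.$$

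This is uniform in $e$ and in the starting point. By the Markov property, for $1\le l\le2/h$,

$$|\mathbb E_nB(z_{t_{n+l}})|\le C\sqrt d\,h^{5/2}\,l^{-3/2}.$$

Combining this with (9), for $t_q-t_p\le2$ we get

$$\Big\|\sum_{n=p}^{q-1}B(z_{t_n})\Big\|_2^2\le C(q-p)\,dh^5\Big(1+2\sum_{l\ge1}l^{-3/2}\Big)\le Cdh^4.$$

By Lemma 6, the remainders $O(Rh^3)$ in (9) sum to $O(\sqrt d\,h^2)$ in $L^2$. Lemma 7 applies with $\delta=C\sqrt d\,h^2$. This proves Theorem 1. ∎

## 5. Gradient queries: proof of Theorem 3

For the upper bound, run (5) with $\lfloor N/5\rfloor$ steps and apply Theorem 2 for both $\mathcal F_1$ and $\mathcal F_k$. For the finitely many $N$ that do not allow $h\le h_0$, output $0$, with error $O(\sqrt d)$.

For the lower bound we use Bakhvalov's method of randomly signed bumps; compare [4] and, for ODEs, [14]. We place the bumps on spherical shells. The diffusion crosses these at speed of order $\sqrt d$, which produces the dependence on dimension.

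Let $\mu=(m+M)/2$, and let $\Gamma$ solve
$$\Gamma''+\gamma\Gamma'+\mu\Gamma=0,\qquad\Gamma(0)=0,\qquad\Gamma'(0)=1.$$
For $F(x)=\mu x$, the position is $y_t=\sigma\int_0^t\Gamma(t-s)\,dW_s$.

**Step 1: an event with probability bounded below in every dimension.** The coordinate standard deviation $r(t)$ of $y_t$ is strictly increasing, because the zeros of $\Gamma$ are isolated. Choose $0<T_1<T_2<T$ close enough to $T$ that $\Gamma(T-t)>0$ and $\mathbb E\langle y_t,y_T\rangle>0$ on $[T_1,T_2]$. Choose $r(T_1)<r_1<r_2<r(T_2)$.

For $\nu>0$, let $\Omega_0$ be the event that:

- $|y_t|<(r_1-\nu)\sqrt d$ on $[0,T_1]$, and $|y_t|>(r_2+\nu)\sqrt d$ on $[T_2,T]$;
- $\langle y_t,y_T\rangle>2\nu\sqrt d\,|y_T|$ on $[T_1,T_2]$;
- $|\dot y_t|<\sqrt d/\nu$ on $[0,T]$.

These are open conditions, independent of $d$, on the pair
$$\big(\langle y_s,y_t\rangle/d,\ |\dot y_t|^2/d\big)\in C([0,T]^2)\times C([0,T]).$$
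For small $\nu$, its expectation satisfies them. The pair is an average of $d$ integrable i.i.d. elements of a separable Banach space. By the law of large numbers, $\mathbb P(\Omega_0)\to1$ as $d\to\infty$.

Next fix a smooth nondecreasing function $\tilde r$ that vanishes near $0$, with $0<\tilde r(T_1)<r_1$ and $\tilde r(T_2)>r_2$. For small $\nu$, the path $\sqrt d\,\tilde r(t)e_1$ also satisfies the conditions. The map $W\mapsto y$ is continuous from $C[0,T]$ to $C^1[0,T]$, and this path is in its range: take $\sigma W=\dot y+\gamma y+\mu\int_0^\cdot y$. Wiener measure has full support, so $\mathbb P(\Omega_0)>0$ for each $d$.

Fix such a $\nu$. The two facts together give $\inf_d\mathbb P(\Omega_0)>0$.

**Step 2: the potentials.** Fix a nonzero $\beta\in C_c^\infty(0,1)$ with $0\le\beta\le1$. For a small constant $\eta\in(0,1]$, set

$$w=\frac{(r_2-r_1)\sqrt d}{2N},\qquad\epsilon=\eta\min(w,w^k),\qquad
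\beta_i(r)=\beta\Big(\frac{r-r_1\sqrt d}{w}-i+1\Big).$$

For $\theta\in\{\pm1\}^{2N}$, define

$$V_i(x)=\beta_i(|x|)\frac x{|x|},\qquad F_\theta(x)=\mu x+\epsilon\sum_{i=1}^{2N}\theta_iV_i(x).$$

Each $F_\theta$ is the gradient of a smooth radial function, and the $V_i$ have disjoint supports.

The $j$th derivative of $x\mapsto|x|$ has operator norm at most $C_j|x|^{1-j}$. The constant is independent of $d$, as one sees by restricting to the span of $x$ and the $j$ directions. On the support of $V_i$ we have $|x|\ge cw$. Therefore
$$\epsilon\|D^jV_i\|\le C\epsilon w^{-j}\le C\eta\qquad(1\le j\le k).$$
For small $\eta$, all these potentials lie in $\mathcal F_k$.

Let $x^\theta$ be the corresponding solution. Since $|F_\theta(x)-\mu x|\le\epsilon\le C\eta\sqrt d$, variation of constants gives, for small $\eta$,
$$|x_t^\theta-y_t|+|\dot x_t^\theta-\dot y_t|\le\nu\sqrt d\qquad(t\le T).$$

Work on $\Omega_0$ and put $e=y_T/|y_T|$. For every $\theta$, the path $x^\theta$ crosses the whole shell $r_1\sqrt d\le|x|\le r_2\sqrt d$ at speed at most $C\sqrt d$. It visits the shell only during $[T_1,T_2]$, and while there, $\langle e,x_t^\theta/|x_t^\theta|\rangle\ge\nu/r_2$. The crossing and the speed bound imply

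$$\int_0^T\beta_i(|x_t^\theta|)\,dt\ge\frac{c}{\sqrt d}\int_0^\infty\beta_i(r)\,dr\ge\frac cN.\tag{10}$$

**Step 3: changing one sign.** Let $x^\pm$ correspond to $\theta_i=\pm1$, with all other signs equal. Then $D=x^--x^+$ has zero initial data and satisfies

$$\ddot D+\gamma\dot D+\mu D=2\epsilon V_i(x_t^+)+O(\eta|D|).$$

Put $I_i=\int_0^T\beta_i(|x_t^+|)\,dt$. Gronwall's inequality gives $\sup_t|D_t|\le C\epsilon I_i$. On $\Omega_0$, Step 2 then gives

$$\langle e,D_T\rangle\ge2\epsilon\int_0^T\Gamma(T-t)\langle e,V_i(x_t^+)\rangle\,dt-C\eta\epsilon I_i\ge(c-C\eta)\,\epsilon I_i.$$

These constants do not depend on $\eta$. Fix $\eta$ small enough. By (10),

$$\langle e,x_T^--x_T^+\rangle\ge c\epsilon/N\quad\text{on }\Omega_0,\text{ for every choice of the other signs}.\tag{11}$$

**Step 4: the unqueried signs.** Draw $\theta$ uniformly. Fix the seed and a Brownian path in $\Omega_0$. The answer to a query depends on at most one sign, whose index is determined by the query point. Reveal that sign.

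After $N$ queries, at least $N$ signs are unrevealed, and conditionally they are independent and uniform. Let $Y=\langle e,x_T^\theta\rangle$. By (11), for each unrevealed index $i$, the conditional expectation of $\theta_iY$ has modulus at least $c\epsilon/N$. By Bessel's inequality, the conditional variance of $Y$ is at least $c\epsilon^2/N$.

The output is determined by the revealed information. Averaging gives

$$\max_\theta\mathbb E|\hat x-x_T^\theta|^2\ge c\,\mathbb P(\Omega_0)\,\epsilon^2/N.$$

Since $\epsilon\asymp\min\{\sqrt d/N,(\sqrt d/N)^k\}$, Theorem 3 follows. ∎

## 6. Brownian information: proofs of Theorem 4 and Proposition 5

Let $d=1$ and $Y=x_T$. Every continuous linear functional of $W$ has the form $\int_0^Tg\,dW$ with a kernel $g\in L^2[0,T]$. Let $\mathcal I$ be the $\sigma$-algebra generated by the seed and the observed functionals.

Given the earlier answers, the next functional is deterministic. By induction, the law of $W$ given $\mathcal I$ is the same as if the realized functionals had been fixed in advance.

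Condition on $\mathcal I$, and let $g_1,g_2,\ldots$ be finitely many orthonormal functions orthogonal to the observed kernels. Then $W=W'+\sum_j\xi_j\int_0^\cdot g_j$, where the $\xi_j$ are independent standard normals, independent of $W'$.

Write $\partial_g$ for differentiation with respect to $W$ in the direction $\int_0^\cdot g$. Apply Bessel's inequality to the orthonormal family $\xi_j$, $(\xi_j^2-1)/\sqrt2$, and integrate by parts in $\xi_j$. This gives

$$\operatorname{Var}(Y\mid\mathcal I)\ge\sum_j\mathbb E[\partial_{g_j}Y\mid\mathcal I]^2+\frac12\sum_j\mathbb E[\partial_{g_j}^2Y\mid\mathcal I]^2.\tag{12}$$

Every $\mathcal I$-measurable estimator has mean squared error at least $\mathbb E\operatorname{Var}(Y\mid\mathcal I)$.

To compute the derivatives, differentiate (1). The first variation $u=\partial_gx$ solves

$$\ddot u+\gamma\dot u+f''(x_t)u=\sigma g,\qquad u_0=\dot u_0=0.\tag{13}$$

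The second variation solves the same equation with right side $-f'''(x_t)u_t^2$. Let $\mathcal K$ solve the adjoint equation pathwise:

$$\ddot{\mathcal K}-\gamma\dot{\mathcal K}+f''(x_t)\mathcal K=0,\qquad\mathcal K_T=0,\qquad\dot{\mathcal K}_T=-1.\tag{14}$$

Integration by parts in time gives

$$\partial_gY=\sigma\int_0^T\mathcal K_tg_t\,dt,\qquad\partial_g^2Y=-\int_0^T\mathcal K_tf'''(x_t)u_t^2\,dt.\tag{15}$$

All potentials used below are smooth with bounded $f''$ and $f'''$. So these derivatives are bounded, which justifies the integration by parts in (12).

By (14), $\mathcal K,\dot{\mathcal K},\ddot{\mathcal K}$ are bounded by a constant depending only on $\gamma,M,T$. Hence $\mathcal K_t=T-t+O((T-t)^2)$. We can therefore fix a deterministic interval $I=[T',T'']\subset(0,T)$ of positive length such that

$$\mathcal K\ge c\text{ on }I,\qquad\mathcal K\ge0\text{ on }[T',T].\tag{16}$$

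### 6.1 Proof of Theorem 4

Let $\vartheta=\min_{t\in I}f'''(x_t)$, a positive random variable. Take $g=\phi''$, with $\phi$ smooth and supported in the interior of $I$. Then $u=0$ before $T'$. Integrating (13) twice gives

$$\sigma\phi(t)=u_t+\gamma\int_{T'}^tu_s\,ds+\int_{T'}^t(t-s)f''(x_s)u_s\,ds.$$

Thus $\|\phi\|_{L^2(I)}\le C\|u\|_{L^2(I)}$. By (15) and (16),

$$-\partial_g^2Y\ge c\,\vartheta\,\|\phi\|_{L^2(I)}^2.$$

Split $I$ into $2N$ equal intervals and place a rescaled copy of one fixed smooth bump in each. Every $\phi$ in their span satisfies $\|\phi\|_{L^2}^2=cN^{-4}\|\phi''\|_{L^2}^2$.

The second derivatives of these functions form a space of dimension $2N$. It contains $N$ orthonormal functions $g_j$ orthogonal to the $N$ observed kernels. Each satisfies $-\partial_{g_j}^2Y\ge c\vartheta N^{-4}$ on every path. By (12) and Jensen's inequality,

$$\mathbb E|\hat x-Y|^2\ge cN^{-7}\,\mathbb E\big[\mathbb E[\vartheta\mid\mathcal I]^2\big]\ge c\,(\mathbb E\vartheta)^2N^{-7}.\qquad∎$$

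### 6.2 Proof of Proposition 5

We use potentials that are sums of identical one-dimensional potentials. The coordinates, together with their observations, are then independent. It therefore suffices to treat $d=1$.

The observed kernels are piecewise quadratic on the time grid. Take $\beta\in C_c^\infty(0,1)$ with $\int\beta=0$ and $\|\beta''\|_{L^2}=1$. The functions
$$g_j(t)=h^{-1/2}\beta''((t-t_j)/h)$$
are orthonormal and orthogonal to the observed kernels. By (15),

$$\partial_{g_j}Y=\sigma h^{5/2}\int_0^1\beta(s)\ddot{\mathcal K}_{t_j+sh}\,ds.\tag{17}$$

**(a)** Let $f''=\mu$. Then $\mathcal K_t=\Gamma(T-t)$ is deterministic and smooth, and its third derivative is not identically zero. Choose $\beta$ with $\int s\beta(s)\,ds\ne0$. Taylor expansion in (17) gives

$$h^{-6}\sum_j(\partial_{g_j}Y)^2\longrightarrow\sigma^2\Big(\int_0^1s\beta(s)\,ds\Big)^2\int_0^T\Gamma'''(t)^2\,dt>0$$

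as $h\to0$. Now apply (12).

**(b)** Let $f'(x)=\mu x+\eta h\sin(x/h)$ with $\eta=(M-m)/2$, so that $f\in\mathcal F_1$. By (14),
$$\ddot{\mathcal K}_t=\gamma\dot{\mathcal K}_t-\mu\mathcal K_t-\eta\cos(x_t/h)\,\mathcal K_t.$$
Both $\mathcal K$ and $\dot{\mathcal K}$ vary by $O(h)$ over one step.

The shifted ODE iterates started at $0$ are $\mathcal I$-measurable. Theorem 1 and (3) give
$$\|x_{t_j+sh}-\bar x_j-sh\bar v_j\|_2\le Ch^{3/2}\qquad(0\le s\le1).$$
Since $\int\beta=0$, equation (17) becomes

$$\partial_{g_j}Y=-\sigma\eta h^{5/2}\mathcal K_{t_j}\Theta_j+O_{L^2}(h^3),$$

where
$$\Theta_j=\operatorname{Re}\big(e^{\mathrm i\bar x_j/h}\hat\beta(\bar v_j)\big),\qquad\hat\beta(v)=\int_0^1\beta(s)e^{\mathrm isv}ds.$$

The variable $\Theta_j$ is $\mathcal I$-measurable. By (12) and (16),

$$\mathbb E\operatorname{Var}(Y\mid\mathcal I)\ge ch^5\sum_{t_j\in I}\mathbb E\Theta_j^2-Ch^5.\tag{18}$$

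The functions $1,\cos s,\sin s$ are linearly independent on $(0,1)$. So we can choose two functions $\beta$ as above, one with $\hat\beta(1)$ real and nonzero, the other with $\hat\beta(1)$ purely imaginary and nonzero. The two resulting values of $\Theta_j^2$ sum to at least $c$ whenever $\bar v_j$ lies in a fixed neighbourhood of $1$.

This event has probability at least $c$ for $t_j\in I$ and small $h$. Indeed, $|f'(x)-\mu x|\le\eta h$ and Theorem 1 give $\|\bar v_j-\dot y_{t_j}\|_2\le Ch$, with $y$ as in Section 5. The variable $\dot y_t$ is a centred Gaussian whose variance is bounded above and below on $I$.

Adding (18) for the two choices of $\beta$ gives $\mathbb E\operatorname{Var}(Y\mid\mathcal I)\ge ch^4$ for small $h$. ∎
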